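\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Rot}{\mathsf R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}

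\begin{document}

\title[CMC hypersurfaces from balanced graphs]{A short construction of complete constant mean curvature hypersurfaces from balanced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short, self-contained proof of the theorem of Breiner and Kapouleas which associates complete constant mean curvature hypersurfaces in $\R^{n+1}$, $n\ge3$, to flexible balanced graphs. No symmetry is assumed and the weights may have either sign. We invert only two linear operators, one on the round sphere and one on an infinite cylinder, and we apply a fixed point theorem once. We also examine embeddedness when two edges or rays meet at an angle of exactly $\pi/3$. An example shows that the original statement needs an extra condition in this case, and we supply one which is sharp to leading order.

MSC 53A10, 53C21.
\end{abstract}

\maketitle

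\section{Introduction}

\subsection*{The general framework}

A hypersurface has constant mean curvature (CMC) when its area is stationary under deformations preserving the enclosed volume. Until Wente's tori \cite{We}, the known complete examples of finite topology in $\R^3$ were the spheres and Delaunay's surfaces of revolution \cite{De}. Kapouleas \cite{K1}, using a gluing method related to that of Schoen \cite{Sc}, obtained a great many more. He started from a weighted graph in equilibrium, placed spheres at its vertices, and joined them by Delaunay pieces with small necks. The method was refined in \cite{K2}, and the refinement led to large classes of embedded surfaces in \cite{BK1}. Breiner and Kapouleas \cite{BK2} then carried out the construction in $\R^{n+1}$ for all $n\ge3$.

Several other approaches exist in $\R^3$. Mazzeo and Pacard \cite{MP} attach Delaunay ends to minimal surfaces by matching Cauchy data. Traizet \cite{T1,T2} uses loop groups to treat graphs with one vertex and planar graphs. Kleene \cite{Kl} resolves tangencies of spheres by the implicit function theorem. In higher dimensions Jleli \cite{Jl} joins given hypersurfaces end to end. To our knowledge \cite{BK2} contains the only proof for general graphs when $n\ge3$.

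\subsection*{Brief discussion of the results}

The data are a balanced graph $\Gamma$ with edges of even integer length and a family $\cF$ of deformations of $\Gamma$ (see \ref{D:family}). An initial immersion built around $\Gamma'\in\cF$ consists of unit spheres centered at the vertices of $\Gamma'$, with caps removed, and of Delaunay pieces along its edges and rays. The parameter of each piece is $\tau$ times the corresponding weight, and the pieces are modified only near their boundaries.

\begin{theorem}[Main Theorem]\label{T:main}
Let $\cF$ be a family of graphs in $\R^{n+1}$, $n\ge3$, with central graph $\Gamma$. For every sufficiently small $\tau\ne0$ there are $\Gamma'\in\cF$ and an initial immersion built around $\Gamma'$ over which a normal graph of size $O(|\tau|)$ has $H\equiv1$. This graph is a smooth, complete, proper immersion, and its ends converge exponentially to Delaunay hypersurfaces.

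If $\Gamma$ is pre-embedded (see \ref{D:pre}) and $\tau>0$, then both immersions are embeddings, provided that every angle which equals $\pi/3$ in $\Gamma$ is at least $\pi/3-c\,\tau^{1/(n-1)}$ in $\Gamma'$. Here $c>0$ depends only on $\Gamma$.
\end{theorem}

This is the Main Theorem of \cite{BK2}, except that the final proviso does not appear there. The proviso is void if all angles of $\Gamma$ exceed $\pi/3$, and \emph{the statement is false without it}: Example \ref{Ex} gives a pre-embedded graph and a family for which the hypersurfaces intersect themselves. The justification in \cite[Section 2]{BK2} takes the changes of the angles to be $O(\tau)$, and in that situation the proviso holds. In general, however, the edges lengthen by amounts of order $\tau^{1/(n-1)}$, and the angles can change by as much. Theorem \ref{T:emb} gives a criterion which is necessary and sufficient up to an error $O(\tau)$.

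\subsection*{Outline of the approach}

The proof rests on four observations.

(1). After a conjugation, the Jacobi operator of a complete Delaunay hypersurface is invertible on a space with a single exponential weight, uniformly as the necks close. This follows from Gronwall's inequality and one explicit barrier. Spherical, catenoidal and transition regions need no separate treatment.

(2). We never invert the linearized operator of the glued hypersurface. Our unknowns are the right hand sides of the model equations, one on a round sphere for each vertex and one on a cylinder for each attachment. They belong to fixed spaces, so we need neither an approximate kernel nor a comparison of norms on different initial hypersurfaces.

(3). The dislocations are not additional unknowns. The solution on a sphere has a value and a gradient at each point of attachment, and together these form the vector by which we translate the Delaunay piece. The remainder vanishes to second order, which is enough decay for (1).

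(4). One fixed point argument removes the errors from cutting off, the nonlinear terms, and the resultant forces. It requires the leading term of the Delaunay period, but no derivatives of periods.

Much is inherited from earlier work. The use of graphs and of unbalancing is due to Kapouleas \cite{K1}, and dislocations come from \cite{K2,BK1}. From \cite{BK2} we take the rate of decay and the idea of evaluating the balancing formula of \cite{KKS} on the perturbed hypersurface. Exponential weights, with ordinary differential equations for the low modes and the maximum principle for the high ones, are used for surfaces in \cite{MP}; see \cite{Jl} for analysis on Delaunay hypersurfaces in higher dimensions. Observation (2) is a form of the parametrix method and is close to the gluing systems of \cite{dPKW}. None of the results of these papers is assumed below.

\subsection*{Organization of the presentation}

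Sections \ref{S:graphs} and \ref{S:blocks} describe the graphs and the Delaunay hypersurfaces, whose asymptotics are proved in Appendix \ref{S:app}. Section \ref{S:linear} contains the linear theory. We define the initial hypersurfaces in Section \ref{S:initial}, perturb them in Section \ref{S:pert}, and compute the forces in Section \ref{S:force}. Section \ref{S:main} proves the Main Theorem.

\subsection*{Preliminaries}

We fix $\alpha\in(0,1)$ and $\gamma\in(1,2)$ and set
\[
m:=\tfrac n2-1,\qquad \mu:=m+\gamma\in\left(\tfrac n2,\tfrac n2+1\right),\qquad \eps:=|\tau|^{1/(n-1)}.
\]
Since $n\ge3$ we have $\tau=o(\eps)$. Unless stated otherwise, the positive constants $C,c$ and those implicit in $O(\cdot)$ depend only on $n,\cF,\alpha,\gamma$. We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi(t)+\chi(1-t)=1$. On the cylinder $\R\times\Sp^{n-1}$, with its product metric, we let
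\[
Z_s:=[s-1,s+1]\times\Sp^{n-1},\qquad \|u\|_{j,\alpha;\mu}:=\sup_{s\in\R}e^{\mu s}\|u\|_{C^{j,\alpha}(Z_s)},
\]
and we write $C^{j,\alpha}_\mu$ for the corresponding Banach space.

For an immersion $X$ with unit normal $N$ we define $H$ by $\Delta X=-nHN$, and we put $\cH[X]:=n(1-H)$. The mean curvature is a smooth function of the $2$-jet of $X$. So if $H$ is constant and $W$ is a small vector field on a compact domain, Taylor's theorem and the usual variation formula give
\begin{equation}\label{E:taylor}
\big\|\cH[X+W]-\cH[X]-(\Delta+|A|^2)(W\cdot N)\big\|_{C^{0,\alpha}}\le C\|W\|^2_{C^{2,\alpha}}.
\end{equation}
The constant is uniform for $X$ bounded in $C^5$ with uniformly nondegenerate metric.

We use standard elliptic theory \cite{GT} and the Schauder--Tychonoff theorem \cite{Ty}: a continuous map from a nonempty compact convex subset of a locally convex space to itself has a fixed point.

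\section{Finite Graphs}\label{S:graphs}

The definitions in this section are those of \cite{BK2}, except that we drop a dimensional factor from $\hat d$. This only rescales the parameter $d$.

\begin{definition}[Graphs]
A \emph{graph} in $\R^{n+1}$ consists of finitely many vertices, edges (segments joining two vertices) and rays (half-lines starting at a vertex), with a weight $\hat\tau_e\ne0$ for each edge or ray $e$. An \emph{attachment} is a pair $a=[p,e]$ where $p$ is an endpoint of $e$, and $\bv_a$ is the unit vector pointing from $p$ along $e$. The vectors $\bv_a$ at any one vertex are distinct. If $e$ is an edge, $\bar a$ denotes its other attachment. We set
\[
\hat d_p:=\sum_{a=[p,e]}\hat\tau_e\bv_a .
\]
The graph is \emph{central} if $\hat d=0$ and each edge $e$ has length $2l_e$ with $l_e$ a positive integer. For rays we put $l_e=\infty$.
\end{definition}

\begin{definition}[Families of graphs]\label{D:family}
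A \emph{family} $\cF$ consists of isomorphic graphs $\Gamma(d,\ell)$ depending smoothly on small parameters $d_p\in\R^{n+1}$, one for each vertex, and $\ell_e\in\R$, one for each edge, such that:
\begin{enumerate}
\item $\Gamma:=\Gamma(0,0)$ is central;
\item $\hat d[\Gamma(d,0)]=d$;
\item the edge $e$ of $\Gamma(d,\ell)$ has length $2(l_e+\ell_e)$;
\item the weights of $\Gamma(d,\ell)$ do not depend on $\ell$.
\end{enumerate}
\end{definition}

\begin{definition}[Pre-embedded graphs]\label{D:pre}
A central graph with positive weights is \emph{pre-embedded} if:
\begin{enumerate}
\item distinct vectors $\bv_a,\bv_{a'}$ at the same vertex make an angle of at least $\pi/3$;
\item edges or rays without a common endpoint are at distance greater than $2$;
\item distinct rays have distinct directions.
\end{enumerate}
We call the pair $a,a'$ in (1) \emph{tight} if the angle equals $\pi/3$.
\end{definition}

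\section{The Building Blocks}\label{S:blocks}

For small $\sigma\in\R$ let $r_+$ be the root of $r+\sigma r^{1-n}=1$ near $1$. Let $(r,b,h,k)$ solve
\begin{equation}\label{E:ode}
r'=hr,\qquad b'=-(n-1)hb,\qquad h'=-(r+b)\big(r-(n-1)b\big),\qquad k'=r(r+b),
\end{equation}
with value $(r_+,\sigma r_+^{1-n},0,0)$ at $t=0$. Differentiation shows that
\begin{equation}\label{E:integrals}
r^{n-1}b=\sigma,\qquad h^2+(r+b)^2=1 .
\end{equation}
Hence $r,b,h$ and each of their derivatives are bounded uniformly in $\sigma$. The \emph{Delaunay immersion of parameter $\sigma$} and its unit normal are
\[
Y_\sigma(t,\theta):=(k,\,r\theta),\qquad N_\sigma(t,\theta):=(-h,\,(r+b)\theta),\qquad (t,\theta)\in\R\times\Sp^{n-1}.
\]
The induced metric is $r^2(dt^2+g_{\Sp^{n-1}})$. The principal curvatures are $1+b/r$, with multiplicity $n-1$, and $1-(n-1)b/r$. Thus $H\equiv1$, and the Jacobi operator $\cL_\sigma:=\Delta+|A|^2$ satisfies
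\begin{equation}\label{E:jacobi}
r^2\cL_\sigma=\partial_t^2+(n-2)h\,\partial_t+\Delta_\theta+nr^2+n(n-1)b^2 .
\end{equation}

For $\sigma=0$ we obtain the unit sphere $Y_0=(\tanh t,\sech t\,\theta)$, and $\cL_0=\Delta_{\Sp^n}+n$. Everything depends smoothly on $\sigma$, so
\begin{equation}\label{E:close}
Y_\sigma=Y_0+O(\sigma)\quad\text{in $C^j$ on each compact set,}
\end{equation}
with a constant depending on $j$ and on the set.

For $\sigma\ne0$ the inequality $|r+\sigma r^{1-n}|\le1$ defines an interval $[r_-,r_+]$, at whose endpoints $h'\ne0$. So $r$ decreases from $r_+$ to $r_-$ on an interval $[0,T]$ and is even about $0$ and $T$. At the \emph{neck} $t=T$ we have $r+b=\sgn\sigma$, and hence $r_-=(1+o(1))|\sigma|^{1/(n-1)}$. With $P:=k(2T)=2k(T)$ we have $k(t+2T)=k(t)+P$, and $k$ is odd. Both $T$ and $P$ are continuous in $\sigma\ne0$. Since $|h|\le1$,
\begin{equation}\label{E:lower}
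r(t)\ge\tfrac12e^{-|t|},\qquad\text{and}\qquad T\to\infty\ \text{ as }\ \sigma\to0 .
\end{equation}

\begin{lemma}\label{L:del}
As $\sigma\to0$ the following hold.
\begin{enumerate}
\item On $[0,T]$ we have $r\le Ce^{-t/2}$, $|b|\le Ce^{-(T-t)/2}$ and $|rb|\le C|\sigma|^{1/(n-1)}$.
\item $P=2+(c_n+o(1))\sgn(\sigma)\,|\sigma|^{1/(n-1)}$, where $c_n>0$ depends only on $n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{S:app}. Next, the immersions $(Y_\sigma-(k(s),0))/r(s)$ of $Z_s$ have uniformly bounded derivatives and uniformly nondegenerate metrics. Applying \eqref{E:taylor} to them and scaling back, we find that if $\|U\|_{C^{2,\alpha}(Z_s)}\le c\,r(s)$, then
\begin{equation}\label{E:quad}
\big\|\cH[Y_\sigma+UN_\sigma]-\cL_\sigma U\big\|_{C^{0,\alpha}(Z_s)}\le C\,r(s)^{-3}\,\|U\|^2_{C^{2,\alpha}(Z_s)} .
\end{equation}

\section{Linear theory on Delaunay hypersurfaces}\label{S:linear}

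Define $L_\sigma u:=r^{m+2}\cL_\sigma(r^{-m}u)$. By \eqref{E:ode}--\eqref{E:jacobi},
\[
L_\sigma=\partial_t^2+\Delta_\theta-m^2+q,\qquad q:=\tfrac{n(n+2)}4\,r^2+\tfrac{n(3n-2)}4\,b^2 .
\]
On spherical harmonics of degree $j$ the operator $\Delta_\theta-m^2$ acts as $-(m+j)^2$. Our weight satisfies $m+1<\mu<m+2$. By \ref{L:del}(1) the potential is concentrated near $T\Z$:
\begin{equation}\label{E:q}
q+|h'|\le Ce^{-\dist(t,T\Z)} .
\end{equation}

\begin{lemma}[A barrier]\label{L:barrier}
For small $\sigma\ne0$ there is a smooth function $\phi(t)$ with
\[
C^{-1}\le e^{\mu t}\phi\le C,\qquad |\phi'|\le C\phi,\qquad \phi''\le\big((m+2)^2-q-c\big)\phi .
\]
\end{lemma}

\begin{proof}
We take $\phi=\exp\int_0^ty$, so that $\phi''/\phi=y'+y^2$. The function $y_0:=-\frac n2h$ satisfies, by \eqref{E:ode}, \eqref{E:integrals} and \ref{L:del}(1),
\begin{equation}\label{E:riccati}
y_0'+y_0^2+q=\tfrac{n^2}4+nr^2-n(n-1)rb\le(m+2)^2-1+o(1).
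\end{equation}
For a large constant $s_0$ let $\beta(t):=1-\chi\big(\dist(t,T\Z)/s_0-1\big)$, and let $\bar\beta\le4s_0/T$ be its mean value. Put
\[
y:=\beta y_0-(1-\beta)\kappa,\qquad \kappa:=\mu/(1-\bar\beta)=\mu+O(s_0/T).
\]
Then $|y|\le\kappa$, because $|y_0|\le n/2<\kappa$. Where $\dist(t,T\Z)\le s_0$ we use \eqref{E:riccati}. Elsewhere \eqref{E:q} gives $y'+y^2+q\le\kappa^2+C/s_0$. Since $\mu<m+2$, the differential inequality follows if we fix $s_0$ large and then take $\sigma$ small.

Finally $\beta y_0$ is odd, so the $2T$-periodic function $y+\mu$ has mean zero. Also $\int_0^{2T}|y+\mu|\le Cs_0$. Hence $\int_0^t(y+\mu)$ is uniformly bounded.
\end{proof}

\begin{prop}\label{P:linear}
For small $\sigma\ne0$ the operator $L_\sigma:C^{2,\alpha}_\mu\to C^{0,\alpha}_\mu$ is bijective, and $\|L_\sigma^{-1}\|\le C$ independently of $\sigma$.
\end{prop}

\begin{proof}
The projection onto the harmonics of degree at most one is bounded on both spaces and commutes with $L_\sigma$. We solve $L_\sigma u=f$ separately on its range and on its kernel.

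\emph{Low modes.} Each coefficient satisfies $u''=((m+j)^2-q)u+f$ with $m+j\le n/2$. When $f=0$, the quantity $I:=(u'^2+n^2u^2/4)^{1/2}$ satisfies $|I'|\le(n/2+q/n)I$. By \eqref{E:q} we have $\int_t^sq\le C+C(s-t)/T$ for $t\le s$. Fix $\mu'\in(n/2,\mu)$. For small $\sigma$, Gronwall's inequality gives
\[
I(t)\le Ce^{\mu'(s-t)}I(s)\qquad(t\le s).
\]
Letting $s\to\infty$ shows that a homogeneous solution in $C^{2,\alpha}_\mu$ vanishes. Let $G(\cdot,s)$ be the homogeneous solution with value $0$ and derivative $1$ at $s$. Then
\[
u(t):=-\int_t^\infty G(t,s)f(s)\,ds
\]
solves the equation, and $|u|+|u'|\le Ce^{-\mu t}\|f\|_{0,\alpha;\mu}$. The equation itself bounds $u''$.

\emph{High modes.} Let $\rho(t):=\|u(t,\cdot)\|_{L^2(\Sp^{n-1})}$. Where $\rho>0$, the Cauchy--Schwarz inequality gives $\rho\rho''\ge\int u\,\partial_t^2u$. Since only degrees $j\ge2$ occur,
\[
\rho''\ge\big((m+2)^2-q\big)\rho-\|f(t,\cdot)\|_{L^2}.
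\]
At a positive interior maximum of $\rho/\phi$ we also have $\rho''\le\rho\,\phi''/\phi\le((m+2)^2-q-c)\rho$. So at such a point
\begin{equation}\label{E:max}
c\,\rho(t)\le\|f(t,\cdot)\|_{L^2}.
\end{equation}
Consequently a solution on $[-s,s]\times\Sp^{n-1}$ with zero boundary values satisfies $\rho\le Ce^{-\mu t}\|f\|_{0,\alpha;\mu}$. In particular this Dirichlet problem has no kernel among high modes, and by the Fredholm alternative it is solvable. Interior estimates convert the $L^2$ bound into a $C^{2,\alpha}$ bound. Letting $s\to\infty$ along a subsequence, we obtain a solution with $\|u\|_{2,\alpha;\mu}\le C\|f\|_{0,\alpha;\mu}$.

For uniqueness, note that $\phi\cosh\delta t$ satisfies the differential inequality of \ref{L:barrier}, with $c/2$ in place of $c$, if $\delta>0$ is small. For $u\in C^{2,\alpha}_\mu$ the ratio $\rho/(\phi\cosh\delta t)$ tends to zero at both ends. If $f=0$, then by the argument for \eqref{E:max} it has no positive maximum. Hence $u=0$.
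\end{proof}

\section{The Initial Hypersurfaces}\label{S:initial}

The initial immersions depend on $d$ and on \emph{dislocations} $\zeta_a\in\R^{n+1}$, one for each attachment, subject to
\[
|d|\le\sqrt\eps,\qquad |\zeta|\le\eps .
\]
Let $\sigma_e$ be $\tau$ times the weight of $e$ in $\Gamma(d,0)$, and let $T_e,P_e$ be the corresponding values of $T,P$. Note that $|\sigma_e|$ is comparable to $|\tau|$.

\subsection*{The graph $\Gamma'$}

We write $p'$ and $\bv'_a$ for the vertices and directions of $\Gamma':=\Gamma(d,\ell)$. For $a=[p,e]$ we set $z_a:=p'+\zeta_a$. We choose $\ell$ so that exactly $l_e$ periods fit between the two points $z_a$ of each edge:
\begin{equation}\label{E:closing}
|z_{\bar a}-z_a|=l_eP_e .
\end{equation}
This is possible because $\frac12|z_{\bar a}-z_a|-l_e$ is a smooth function of $(d,\ell,\zeta)$ which equals $\ell_e$ when $\zeta=0$, while $P_e$ does not depend on $\ell$. The implicit function theorem gives a solution, continuous in $(d,\zeta)$, with
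\begin{equation}\label{E:ell}
\ell_e=\tfrac12l_e(P_e-2)+O(|\zeta|)=O(\eps).
\end{equation}

Let $\bw_a:=(z_{\bar a}-z_a)/(l_eP_e)$ for an edge and $\bw_a:=\bv'_a$ for a ray. Then $\bw_a=\bv_a'+O(|\zeta|)$. Let $\Rot_e$ be the rotation which takes $\bv_a$ to $\bw_a$ and fixes the vectors orthogonal to both. It is the same for $a$ and $\bar a$, and $\Rot_e$ differs from the identity by $O(\sqrt\eps)$.

\subsection*{The abstract hypersurface $M$}

For each vertex $p$ take a copy of $\Sp^n$, with position vector $x$. Each attachment $a=[p,e]$ defines coordinates on it by
\[
x=\tanh t_a\;\bv_a+\sech t_a\;\theta,\qquad \theta\in\Sp_e:=\Sp^n\cap\bv_a^\perp,
\]
with $t_a=\infty$ at $\bv_a$. Fix $t_0>1$ so that the caps $\{t_a\ge t_0-1\}$ on each sphere are disjoint. Let
\[
M_p:=\Sp^n\setminus\bigcup_{a=[p,e]}\{t_a>T_e\},\qquad \Omega_p:=\Sp^n\setminus\bigcup_{a=[p,e]}\{t_a>t_0+4\}.
\]
For a ray let $M_e:=[t_0,\infty)\times\Sp_e$, with coordinates $(t_a,\theta)$. For an edge let $M_e:=[t_0,2l_eT_e-t_0]\times\Sp_e$, with coordinates $(t_a,\theta)$ or $(t_{\bar a},\theta)$, where $t_a+t_{\bar a}=2l_eT_e$. We obtain $M$ by identifying the points of $M_p$ and $M_e$ which have the same coordinates $(t_a,\theta)$. It has finite topology and one end for each ray.

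On $M_e$ the functions $r$ and $k$ are those of parameter $\sigma_e$. The function $r$ and the operators $\cL_{\sigma_e},L_{\sigma_e}$ are the same in both coordinate systems of an edge. We use the following cutoff functions, each extended by zero to $M$:
\begin{align*}
\chi_e&:=\chi(t_a-t_0)\,\chi(t_{\bar a}-t_0)&&\text{on }M_e,\\
\psi_a&:=\chi(t_a-t_0-2)\,\chi(l_eT_e+\tfrac12-t_a)&&\text{on }M_e,\\
\psi_p&:=1-\textstyle\sum_{a=[p,e]}\chi(t_a-t_0-2)&&\text{on }M_p .
\end{align*}
For rays the second factors are omitted, as are all terms involving $\bar a$ below. The $\psi_p$ and $\psi_a$ form a partition of unity on $M$.

\subsection*{The smooth immersion}

On $M_e$ let
\[
Y_e:=z_a+\Rot_e\big(k(t_a)\bv_a+r(t_a)\theta\big).
\]
By \eqref{E:closing} this does not change if $a$ is replaced by $\bar a$. Let $\Phi_p:\Sp^n\to\Sp^n$ be the normalization to unit length of
\[
x+\sum_{a=[p,e]}\chi(t_a-t_0+1)(\Rot_ex-x).
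\]
It equals $\Rot_e$ on $\{t_a\ge t_0\}$ and tends smoothly to the identity as $\tau\to0$.

\begin{definition}
The \emph{initial immersion} $X_0:M\to\R^{n+1}$ is given by
\[
X_0:=p'+\Phi_p+\sum_{a=[p,e]}\chi_e\,(Y_e-p'-\Phi_p)\quad\text{on }M_p,
\]
and by $X_0:=Y_e$ on the rest of $M_e$. Its unit normal $N_0$ is chosen to point outward on the spheres $p'+\Phi_p$.
\end{definition}

By \eqref{E:close},
\begin{equation}\label{E:mismatch}
Y_e-p'-\Phi_p=\zeta_a+O(\tau)\quad\text{in }C^5(\Omega_p\cap M_e).
\end{equation}
In particular $X_0$ is an immersion, and $N_0=x+o(1)$ in $C^4(\Omega_p)$.

We call a band $Z_s=\{|t_a-s|\le1\}\subset M_e$ \emph{admissible} if $t_0+2\le s\le l_eT_e+1$. On such a band $X_0=Y_e$. The admissible bands and the sets $\Omega_p$ cover $M$.

\begin{definition}[The global norm]
For a function $U$ on $M$ let $\|U\|$ be the supremum of $\|U\|_{C^{2,\alpha}(\Omega_p)}$ over all vertices and of $e^{\mu s}\|r^mU\|_{C^{2,\alpha}(Z_s)}$ over all admissible bands.
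\end{definition}

By \eqref{E:lower}, on an admissible band
\begin{equation}\label{E:small}
\|U\|_{C^{2,\alpha}(Z_s)}\le C\,r(s)\,e^{-(\gamma-1)s}\,\|U\|.
\end{equation}
So if $\|U\|$ is small, $X_0+UN_0$ is a complete proper immersion whose ends converge exponentially to the $Y_e$.

\begin{remark}
The weight $r^{-m}e^{-\mu t}$ is at most $Cr^\gamma$ up to the first neck. Over each period it is multiplied by $e^{-2\mu T_e}\le C\eps^{2\gamma+n-2}$. These are the rates of decay in \cite{BK2}.
\end{remark}

\section{The Perturbations}\label{S:pert}

We introduce constants $K\ge1$ and $t_1\ge t_0+4$, to be chosen in Section \ref{S:main}. In this section and the next, $C$ and $O(\cdot)$ are independent of $K$ and $t_1$. We take $\tau$ small in terms of $K$ and $t_1$, and $o(\cdot)$ refers to $\tau\to0$ with these fixed, uniformly in all other data.

\begin{definition}[The unknowns]
Let $\cB$ be the set of all $(f,d)$, where $|d|\le\sqrt\eps$ and $f$ consists of a function $f_p$ on $\Sp^n$ for each vertex and a function $f_a$ on $\R\times\Sp_e$ for each attachment, with
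\[
\|f_p\|_{C^{0,\alpha}(\Sp^n)}\le K|\tau|,\qquad \|f_a\|_{0,\alpha;\mu}\le|\tau| .
\]
\end{definition}

Let $(f,d)\in\cB$. The kernel of $\cL_0=\Delta_{\Sp^n}+n$ consists of the linear functions. So there are a unique $c_p\in\R^{n+1}$ and a unique $u_p$ orthogonal to this kernel which solve the first of the equations
\begin{equation}\label{E:model}
\cL_0u_p=f_p-c_p\cdot x,\qquad L_{\sigma_e}u_a=f_a .
\end{equation}
We solve the second by \ref{P:linear}. Then $\|u_p\|_{C^{2,\alpha}}\le CK|\tau|$ and $\|u_a\|_{2,\alpha;\mu}\le C|\tau|$.

We now \emph{define} the dislocations by
\[
\zeta_a:=u_p(\bv_a)\,\bv_a+\nabla u_p(\bv_a),\qquad\text{so that }\ |\zeta|\le CK|\tau|\le\eps .
\]
The function $\tilde u_a:=u_p-\zeta_a\cdot x$ vanishes at $\bv_a$ together with its gradient. In the coordinates $(t_a,\theta)$ we therefore have
\begin{equation}\label{E:jet}
\|\tilde u_a\|_{C^{2,\alpha}(Z_s)}\le CK|\tau|e^{-2s}\quad(s\ge t_0),\qquad \cL_0\tilde u_a=\cL_0u_p .
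\end{equation}

Let $M$ and $X_0$ be determined by $(d,\zeta)$. Let $\xi_p:=1-\sum_{a=[p,e]}\chi(t_a-t_1)$ on $M_p$, extended by zero. We define on $M$
\begin{align*}
U&:=\sum_p\xi_p\Big(u_p-\sum_{a=[p,e]}\chi_e\,\zeta_a\cdot x\Big)+\sum_{a=[p,e]}\chi_e\,r^{-m}u_a,\\
S&:=\sum_p\xi_p\,(f_p-c_p\cdot x)+\sum_{a=[p,e]}\chi_e\,r^{-m-2}f_a,
\end{align*}
where the last sum in each line runs over all attachments, and $u_a,f_a$ are evaluated at $(t_a,\theta)$. Finally we set
\[
X:=X_0+UN_0,\qquad \cE:=S-\cH[X].
\]
Thus $S$ is the value of $\cH[X]$ predicted by the model equations, and $\cE$ is the error in this prediction.

\begin{prop}\label{P:error}
There is $C_0\ge1$, independent of $K$ and $t_1$, such that for small $\tau$ and all $(f,d)\in\cB$:
\begin{enumerate}
\item $\|U\|\le C_0K|\tau|$;
\item $\|\psi_p\cE\|_{C^{0,\alpha}(\Sp^n)}\le C_0|\tau|$;
\item $\|r^{m+2}\psi_a\cE\|_{0,\alpha;\mu}\le\big(C_0Ke^{-(2-\gamma)t_1}+o(1)\big)|\tau|$.
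\end{enumerate}
In (2) and (3) the functions are extended by zero to $\Sp^n$ and to $\R\times\Sp_e$.
\end{prop}

\begin{proof}
On $\Omega_p$ we have $\xi_p=1$, and $r$ is bounded below where $\chi_e\neq0$. Therefore
\begin{equation}\label{E:core}
U=u_p-\sum_{a=[p,e]}\chi_e\,\zeta_a\cdot x+O(\tau)\ \text{ in }C^{2,\alpha},\qquad S=\cL_0u_p+O(\tau)\ \text{ in }C^{0,\alpha}.
\end{equation}
On an admissible band of $a=[p,e]$ we have, by \eqref{E:model} and \eqref{E:jet},
\begin{equation}\label{E:band}
U=\xi_p\tilde u_a+r^{-m}(u_a+u_{\bar a}),\qquad S=\xi_p\cL_0\tilde u_a+\cL_{\sigma_e}\big(r^{-m}(u_a+u_{\bar a})\big).
\end{equation}

(1). On an admissible band $t_{\bar a}\ge t_a-4$, so $u_{\bar a}$ obeys the same bound as $u_a$. For $t_0\le t_a\le t_1+3$ and small $\tau$ we have $r\le Ce^{-t_a}$, by \eqref{E:close}. Since $\mu<m+2$, the claim follows from \eqref{E:jet}, \eqref{E:core} and \eqref{E:band}.

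(2). On $\Omega_p$ write $X=p'+\Phi_p+W$. By \eqref{E:mismatch},
\[
W=\sum_{a=[p,e]}\chi_e\zeta_a+UN_0+O(\tau)=O(K\tau)\quad\text{in }C^{2,\alpha}.
\]
The map $p'+\Phi_p$ parametrizes a unit sphere with normal $\Phi_p$. Both $\Phi_p$ and $N_0$ equal $x+o(1)$. So by \eqref{E:core} the dislocations cancel in the normal component of $W$:
\[
W\cdot\Phi_p=\sum_{a=[p,e]}\chi_e\,\zeta_a\cdot x+U+O(\tau)+o(K\tau)=u_p+O(\tau).
\]
The Jacobi operator of $p'+\Phi_p$ differs from $\cL_0$ by $o(1)$. Hence \eqref{E:taylor} gives
\[
\cH[X]=\cL_0u_p+O(\tau)+o(K\tau)+O(K^2\tau^2)=\cL_0u_p+O(\tau).
\]
Comparing with \eqref{E:core} proves (2).

(3). On an admissible band $Z_s$, \eqref{E:band} gives
\[
-\cE=\big(\cL_0(\xi_p\tilde u_a)-\xi_p\cL_0\tilde u_a\big)+(\cL_{\sigma_e}-\cL_0)(\xi_p\tilde u_a)+\big(\cH[X]-\cL_{\sigma_e}U\big).
\]
We multiply each of the three terms by $e^{\mu s}r^{m+2}$ and estimate it in $C^{0,\alpha}(Z_s)$.

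The first term is supported in $\{t_1\le t_a\le t_1+1\}$. There $r\le Ce^{-t_1}$, and the coefficients of $r^2\cL_0$ are bounded. By \eqref{E:jet} it contributes at most $CK|\tau|e^{(\mu-m-2)t_1}=CK|\tau|e^{-(2-\gamma)t_1}$.

The second term is supported in $\{t_a\le t_1+1\}$, where the coefficients of $\cL_{\sigma_e}$ converge to those of $\cL_0$. It contributes $o(\tau)$.

By \eqref{E:quad}, \eqref{E:small} and (1), the third term contributes at most
\[
C\big(e^{\mu s}r(s)^m\|U\|_{C^{2,\alpha}(Z_s)}\big)\big(r(s)^{-1}\|U\|_{C^{2,\alpha}(Z_s)}\big)\le CK^2\tau^2=o(\tau).
\]
The admissible bands cover the support of $\psi_a$, so (3) follows.
\end{proof}

\section{The Balancing Formula}\label{S:force}

Let $N$ and $dA$ be the unit normal and the area element of $X$. The resultant force at $p$ is
\[
F_p:=\frac1{\omega_{n-1}}\int_{M_p}\cH[X]\,N\,dA,\qquad \omega_{n-1}:=|\Sp^{n-1}| .
\]

\begin{lemma}\label{L:force}
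For $(f,d)\in\cB$ we have $F_p=\tau\,\hat d_p[\Gamma']+O(K\tau^2)=\tau\big(d_p+O(\eps)\big)$.
\end{lemma}

\begin{proof}
We have $\cH[X]N=\Delta X+nN$. For a constant vector $\be$, the tangent field $(\be\cdot N)X^\top-(X\cdot N)\be^\top$ has divergence $n\,\be\cdot N$. So, with $\eta$ the outward conormal, we obtain the balancing formula of \cite{KKS} in the form
\[
\omega_{n-1}F_p=\sum_{a=[p,e]}\int_{\{t_a=T_e\}}\big(\eta+(X\cdot\eta)N-(X\cdot N)\eta\big).
\]
We first evaluate the integrals with $X_0$ in place of $X$. On the neck $\{t_a=T_e\}$ we have $r+b=\pm1$, $\eta=(r+b)\bw_a$ and $N=(r+b)\Rot_e\theta$. Also $X_0$ is a constant plus $r\Rot_e\theta$. Terms odd in $\theta$ integrate to zero, so the integral equals
\[
\omega_{n-1}r^{n-1}\big((r+b)-r\big)\bw_a=\omega_{n-1}\sigma_e\bw_a .
\]
By \eqref{E:small} and \ref{P:error}(1), passing from $X_0$ to $X$ changes the integrand by $O(K\tau)$ and multiplies the volume element by $1+O(K\tau)$. The integrand is bounded and the neck has volume $O(\tau)$. So the integral changes by $O(K\tau^2)$.

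Since $\bw_a=\bv_a'+O(K\tau)$, the first equality follows. For the second we use $\hat d[\Gamma(d,\ell)]=d+O(|\ell|)$, \eqref{E:ell}, and $K\tau=o(\eps)$.
\end{proof}

\section{The Main Theorem}\label{S:main}

\subsection*{Existence}

\begin{theorem}\label{T:exist}
For every sufficiently small $\tau\ne0$ there are $d$, $\zeta$ and $U\in C^\infty(M)$ with
\[
|d|+|\ell|\le C\eps,\qquad |\zeta|+\|U\|+|\hat d[\Gamma']|\le C|\tau|,
\]
such that $X=X_0+UN_0$ has $H\equiv1$.
\end{theorem}

\begin{proof}
Let $K:=C_0$, and fix $t_1$ so that $C_0Ke^{-(2-\gamma)t_1}\le\frac12$. Define $\cJ(f,d):=(f^*,d^*)$ by
\[
f_p^*:=\psi_p\cE,\qquad f_a^*:=r^{m+2}\psi_a\cE,\qquad d_p^*:=d_p-F_p/\tau .
\]
By \ref{P:error} and \ref{L:force}, $\cJ$ maps $\cB$ into itself when $\tau$ is small.

The set $\cB$ is convex, and by the Arzel\`a--Ascoli theorem it is compact in the topology of locally uniform convergence. To see that $\cJ$ is continuous, take a convergent sequence in $\cB$. The corresponding $u_p$ and $u_a$ are bounded in $C^{2,\alpha}$ and $C^{2,\alpha}_\mu$. Any subsequential limit solves the limiting equations \eqref{E:model} and lies in the same space. By uniqueness the $u_p$ and $u_a$ converge in $C^2_{\mathrm{loc}}$ to the solutions of those equations. Hence $c_p$, $\zeta$, $\ell$ and $T_e$ converge, and $X$ converges in $C^2_{\mathrm{loc}}$ in each of our coordinate systems. It follows that $f^*$ and $d^*$ converge.

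So $\cJ$ has a fixed point, at which $F_p=0$ for all $p$. There $f_p$ is supported where $\xi_p=1$, and $f_a$ is supported where $\chi_e=1$. Since the $\psi_p$ and $\psi_a$ sum to one, the definition of $S$ becomes $S=\cE-\sum_p\xi_p\,c_p\cdot x$. In other words
\[
\cH[X]=-\sum_p\xi_p\,c_p\cdot x .
\]
On the support of $\xi_p$ the immersion $X$ tends to $p+x$ in $C^1$ as $\tau\to0$. Therefore
\[
0=-\omega_{n-1}\,c_p\cdot F_p=\int_{M_p}\xi_p\,(c_p\cdot x)(c_p\cdot N)\,dA=\int_{\Sp^n}\xi_p\,(c_p\cdot x)^2+o(|c_p|^2).
\]
For small $\tau$ this forces $c_p=0$. Thus $H\equiv1$, and $U$ is smooth by elliptic regularity. The bounds on $d$ and $\hat d[\Gamma']$ follow from \ref{L:force}, and the others have already been proved.
\end{proof}

\begin{remark}\label{R:leading}
By \eqref{E:ell} and \ref{L:del}(2), $\ell$ is determined up to $o(\eps)$ by $\Gamma$ and $\tau$. The relation $\hat d[\Gamma']=O(\tau)$ then determines $d$ up to $o(\eps)$. So the angles of $\Gamma'$ can be computed up to $o(\eps)$ from the first derivatives of the family. This also shows that the constant in $|d|\le C\eps$, which is taken to be $1$ in \cite{BK2}, has to depend on $\cF$.
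\end{remark}

\subsection*{Embeddedness}

For a tight pair $a=[p,e]$, $a'=[p,e']$ we define
\[
\gap(a,a'):=|P_e\bv'_a-P_{e'}\bv'_{a'}|-2 .
\]

\begin{theorem}\label{T:emb}
Let $\Gamma$ be pre-embedded and let $C_1>0$. There is $C_2>0$ such that the following holds for small $\tau>0$ and any $X=X_0+UN_0$ with $|\zeta|+\|U\|\le C_1\tau$. If every tight pair has gap greater than $C_2\tau$, then $X$ is an embedding. If some tight pair has gap less than $-C_2\tau$, then it is not.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $C_1$.

\emph{Step 1: $X$ is injective on each $M_e$.} Since $\sigma_e>0$ and $r^{n-1}b=\sigma_e$, we have $k'/r=r+b\ge\sigma_e^{1/n}$. Join two points $y,y'\in M_e$ by an arc in the smaller of their two meridian spheres and an arc of the profile curve. In the metric of $Y_e$ these have lengths at most $\frac\pi2|Y_e(y)-Y_e(y')|$ and $\sigma_e^{-1/n}|Y_e(y)-Y_e(y')|$. By \eqref{E:mismatch} and \eqref{E:small}, the differential of $X-Y_e$ is $O(\tau)$ in this metric. Hence
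\[
|X(y)-X(y')|\ge\big(1-C\tau^{1-1/n}\big)\,|Y_e(y)-Y_e(y')|,
\]
and $Y_e$ is injective because $k'>0$.

\emph{Step 2: the limiting configuration.} We call \emph{beads} the unit spheres centered at the vertices of $\Gamma$ and at the points $p+2j\bv_a$, where $a=[p,e]$ and $0<j<l_e$. Consecutive beads along an edge or ray touch at points which we call their \emph{poles}.

Consider two distinct beads which are not consecutive and whose centers are at distance at most $2$. By \ref{D:pre}(2) the centers are $p+2j\bv_a$ and $p+2j'\bv_{a'}$, for distinct attachments at a common vertex and $j,j'\ge1$. By \ref{D:pre}(1) the squared distance is at least $4(j^2+j'^2-jj')\ge4jj'$. So $j=j'=1$, the pair $a,a'$ is tight, and the beads are tangent. In particular the open balls bounded by the beads are disjoint. No point then lies on three beads, so the contact point of a tight pair is not a pole.

Cutting $M$ along all its necks produces one piece $M_B$ for each bead $B$. We assign to it the center $z_B:=p'$ or $z_B:=z_a+jP_e\bw_a$. Let $\tau\to0$. On the parts of $M_B$ where $t_a$ is bounded above (for a vertex), or where $|t_a-2jT_e|$ is bounded (for another bead), $X$ converges in $C^1$ to the standard parametrization of $B$. Moreover, by \eqref{E:close},
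\begin{equation}\label{E:round}
|X-z_B|=1+O(\tau)
\end{equation}
on each such part. Points of $M_B$ which leave all these parts have images tending to poles. This follows from \ref{L:del}(1), the monotonicity of $k$, and $k(T_e)\to1$.

For the two beads of a tight pair we have $|z_B-z_{B'}|=2+\gap(a,a')+O(\tau)$. We choose $C_2$ larger than the sum of the constant here and the two constants in \eqref{E:round} for fixed neighborhoods of the contact point, for every tight pair.

\emph{Step 3: positive gaps.} Since $X$ is proper, it suffices to prove injectivity. Suppose that $X(y)=X(y')$ with $y\ne y'$ along a sequence $\tau\to0$. The image of $M_e$ stays within distance $2$ of the corresponding edge or ray of $\Gamma'$. So if $X(y)$ is unbounded, \ref{D:pre}(3) puts $y$ and $y'$ in the same $M_e$ along a subsequence, contrary to Step 1. We may therefore assume that $y\in M_B$ and $y'\in M_{B'}$ for fixed beads, and that $X(y)\to z\in B\cap B'$.

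If $z$ is a pole, then $y$ and $y'$ eventually lie in the same $M_e$, which is again impossible. If $z$ is not a pole and $B=B'$, we contradict the $C^1$ convergence to an embedding. In the remaining case $z$ is the contact point of a tight pair. Then \eqref{E:round} gives $|z_B-z_{B'}|\le2+O(\tau)$, contrary to the choice of $C_2$.

\emph{Step 4: a negative gap.} Near the contact point, $X(M_B)$ and $X(M_{B'})$ are graphs over a disc of fixed small radius, centered at the midpoint of $[z_B,z_{B'}]$ and orthogonal to this segment. By \eqref{E:round} the difference of their heights is $\gap(a,a')+O(\tau)<0$ at the center. It is positive on the boundary of the disc, because the gap tends to zero. So the two graphs meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The first part follows from \ref{T:exist} and \eqref{E:small}. For the second, let $\vartheta=\pi/3+O(\eps)$ be the angle in $\Gamma'$ of a tight pair. We have
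\[
|P_e\bv'_a-P_{e'}\bv'_{a'}|^2=(P_e-P_{e'})^2+4P_eP_{e'}\sin^2(\vartheta/2).
\]
So by \ref{L:del}(2),
\[
\gap(a,a')=\tfrac{c_n}2\big(\hat\tau_e^{1/(n-1)}+\hat\tau_{e'}^{1/(n-1)}\big)\eps+\sqrt3\,\big(\vartheta-\tfrac\pi3\big)+o(\eps).
\]
If $\vartheta\ge\pi/3-c\eps$ with $c:=\frac{c_n}2\min_e\hat\tau_e^{1/(n-1)}$, then the gap is at least a fixed positive multiple of $\eps$. Since $\tau=o(\eps)$, Theorem \ref{T:emb} applies to both $X$ and $X_0$.
\end{proof}

\begin{example}[The proviso is needed]\label{Ex}
Let $\be_1,\dots,\be_{n+1}$ be the standard basis. The graph $\Gamma(d,\ell)$ has vertices $p=0$ and $p^*=-(4+2\ell)\be_3$, joined by an edge of weight $1$. At $p$ there are two rays of weight $1$ with directions
\[
\cos(\tfrac\pi6-\ell)\,\be_1\pm\sin(\tfrac\pi6-\ell)\,\be_2,
\]
and a third ray whose weight times direction is $d_p-\sqrt3\,\be_1+\be_3$. At $p^*$ there is one ray whose weight times direction is $d_{p^*}-\be_3$. We take these last two weights to be positive.

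This is a family in the sense of \ref{D:family}. Its central graph is pre-embedded, and the first two rays form its only tight pair. Let $P$ be the period for the parameter $\tau>0$. For any $d$ and any $\zeta=O(\tau)$, \eqref{E:ell} forces $\ell=P-2+O(\tau)=(c_n+o(1))\eps$. The gap is then
\[
2P\sin(\tfrac\pi6-\ell)-2=-(2\sqrt3-1)\,c_n\,\eps+o(\eps).
\]
By \ref{T:emb}, neither the initial immersion nor any perturbation of size $O(\tau)$ is embedded. The hypersurfaces of \cite{BK2} have the same value of $\ell$ and contain the same two almost spherical regions, up to errors $O(\tau)$. So Step 4 applies to them as well.
\end{example}

\appendix

\section{Delaunay hypersurfaces}\label{S:app}

\begin{proof}[Proof of Lemma \ref{L:del}]
(1). The first three equations of \eqref{E:ode} do not involve $\sigma$. As $\sigma\to0$, the values of $(r,b,h)$ at $0$ and at $T$ tend to $(1,0,0)$ and $(0,\pm1,0)$. The solutions with these initial values are
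\[
(\sech t,\,0,\,-\tanh t)\qquad\text{and}\qquad\big(0,\,\pm\sech((n-1)t),\,\tanh((n-1)t)\big).
\]
By continuous dependence there is a fixed $s$ such that $r(s)<\frac14$ and $|b(T-s)|<\frac14$ for small $\sigma$. On $[0,T]$ the function $r$ decreases and $|b|$ increases. So both are less than $\frac14$ on $[s,T-s]$, and there $h\le-\frac12$ by \eqref{E:integrals}. The first two estimates now follow from \eqref{E:ode}. The third follows from
\begin{equation}\label{E:rb}
rb=\sgn(\sigma)\,|\sigma|^{1/(n-1)}\,|b|^{(n-2)/(n-1)} .
\end{equation}

(2). From $r_-\le Ce^{-T/2}$ we get $T\le C\log(1/|\sigma|)$. Since $2/n>1/(n-1)$, it follows that $T|\sigma|^{2/n}=o(|\sigma|^{1/(n-1)})$.

Let $t_*\in(0,T)$ be the point where $r=|b|=|\sigma|^{1/n}$. On $[0,t_*]$ we have $b^2\le|rb|\le|\sigma|^{2/n}$. Also $(k+h)'=(n-1)b(r+b)$ and $h(t_*)=-1+O(|\sigma|^{2/n})$. Hence $k(t_*)=1+O(T|\sigma|^{2/n})$. On $[t_*,T]$ we have $k'=rb+r^2$ with $r^2\le|\sigma|^{2/n}$. Altogether
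\[
k(T)=1+\int_0^Trb\,dt+O(T|\sigma|^{2/n}).
\]
By \eqref{E:rb}, part (1) and dominated convergence, the claim holds with
\[
c_n=2\int_0^\infty\big(\sech((n-1)t)\big)^{(n-2)/(n-1)}\,dt.\qedhere
\]
\end{proof}

\end{document}
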